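\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\germ}{germ}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quasifold Groupoids and Wire Quasifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasifold is locally a quotient of $\R^n$ by a countable group of affine maps. Karshon and Miyamoto recovered an effective quasifold groupoid from the diffeology of its orbit space, which consists of plots of all dimensions. We prove that the plots of dimension one suffice. The functor that sends an effective quasifold groupoid to its set of orbits, equipped only with its smooth curves, is an equivalence, both for local isomorphisms and for submersions. The proof rests on a version of Boman's theorem: a map of quasifolds that takes smooth curves to smooth curves is smooth on a dense open set, and it is smooth near every point through which some curve has a nondegenerate image. We also show that Boman's theorem holds for all maps into a given quasifold if and only if that quasifold has no singular points.
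\end{abstract}

\maketitle

\section{Introduction}

Quasifolds arose in Prato's work on non-rational polytopes \cite{P}. They look locally like $\R^n/\Gamma$, where $\Gamma$ is a countable group of affine transformations. Their topology and their functions may carry no information: the irrational torus $\R/(\Z+\alpha\Z)$ has only the two trivial open sets, so its continuous functions are constant. Their diffeology is much richer \cite{DI,IZP}. Karshon and Miyamoto \cite{KM} proved that it retains the whole groupoid. Namely, passing to the orbit space is an equivalence from effective quasifold groupoids, with isomorphism classes of locally invertible bibundles, to diffeological quasifolds, with local diffeomorphisms.

A diffeology records smooth maps from domains of every dimension. On a manifold most of this is redundant, because by Boman's theorem \cite{B} a map that takes smooth curves to smooth curves is smooth. We call such maps \emph{curve-smooth}. For quotients the matter is less clear. A map into $\R^m/\Gamma$ is smooth when it has smooth local lifts to $\R^m$. If it only lifts along each curve, then the lifts along different curves must be fitted together, although even the lift along a single curve may branch. In fact, Boman's theorem is false for maps $\R^2\to\R/\{\pm1\}$.

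We show that the equivalence nevertheless survives when all plots except curves are forgotten. A \emph{wire quasifold} is a set with a family of curves that is locally isomorphic to a quotient $\R^n/\Gamma$ with its smooth curves. A \emph{wire submersion} is a curve-smooth map along which curves lift locally through any prescribed point. Let $\mbf W$ send a Lie groupoid to its set of orbits, equipped with its smooth curves. Our main result is Theorem \ref{thm:main}:

\begin{theorem*}
The functor $\mbf W$, from effective quasifold groupoids and submersive bibundles to wire quasifolds and wire submersions, is essentially surjective, surjective on arrows, and injective on arrows up to a unique 2-isomorphism. The same holds for locally invertible bibundles and local isomorphisms.
\end{theorem*}

\begin{corollary*}
Two effective quasifold groupoids are Morita equivalent if and only if there is a bijection between their orbit spaces under which the smooth curves correspond.
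\end{corollary*}

One would like to have the same statement for all curve-smooth maps. We determine exactly the targets for which this is possible, and we show that much remains true for every target. Call an orbit \emph{regular} if its isotropy is trivial, and \emph{singular} otherwise. Call a map \emph{nondegenerate} at a point if it takes some curve through that point to a curve whose derivatives, in some chart $\R^m/\Gamma$, span $\R^m$. The following combines Theorem \ref{thm:maps} and Corollary \ref{cor:iff}.

\begin{theorem*}
Let $G$ and $H$ be quasifold groupoids, with $H$ effective. Every curve-smooth map $f:|G|\to|H|$ of orbit spaces is smooth on a dense open set. It is smooth everywhere, and is induced by a bibundle that is unique up to a unique isomorphism, in each of these cases:
\begin{enumerate}[label=(\roman*)]
\item $f$ is nondegenerate at every point;
\item every value of $f$ is regular;
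\item every orbit of $G$ is dense, and some value of $f$ is regular.
\end{enumerate}
If $|H|$ has a singular point, then some curve-smooth map $\R^2\to|H|$ is not smooth.
\end{theorem*}

The closest earlier work after \cite{KM} is Miyamoto's \cite{M}. He extends the equivalence to surjective submersive bibundles between lift-complete groupoids, a class that contains the effective quasifold groupoids, and to all bibundles when the orbit spaces are Q-manifolds. Both papers assume that the maps are diffeologically smooth, and use this to produce local lifts. For us the existence of local lifts is the main difficulty. Our objects are those of \cite{KM}; we do not treat other lift-complete groupoids. For orbifolds, the corollary follows from Boman's theorem together with Watts's theorem \cite{W} that an orbifold is determined by its smooth functions. That route is closed for general quasifolds.

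We borrow several techniques. Joining infinitely many test curves into one goes back to Boman, and is systematized in \cite[Section 12]{KrM}. Reading off derivatives at the vertex of a parabola is taken from the treatment of convex sets in \cite[Section 24]{KrM}. Elliptic regularity is used to pass from smoothness along foliations to smoothness in \cite{LMM}. The uses of Baire's and Sierpi\'nski's theorems in Lemma \ref{lem:rigid} follow \cite{KM} and \cite{M}, respectively.

In Section \ref{sec:wire}, we introduce wire quasifolds and prove a uniqueness lemma for lifts. In Section \ref{sec:lifts}, which is the core of the paper, we construct smooth local lifts from lifts along curves. In Section \ref{sec:bibundles}, we assemble local lifts into bibundles. In Section \ref{sec:equiv}, we prove the main theorem. In Section \ref{sec:non}, we give the examples that limit our results.

\section{Wire Quasifolds}
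\label{sec:wire}

\subsection{Wire spaces}

For diffeology we refer to \cite{IZ}, from which we take the word ``wire.''

\begin{definition}[Wire spaces]
A \emph{wire space} is a set $X$ with a family of maps from open subsets of $\R$ to $X$, called \emph{curves}, such that constant maps are curves, a map that is locally a curve is a curve, and smooth reparametrizations of curves are curves. We give $X$ the finest topology that makes all curves continuous. A map of wire spaces is \emph{curve-smooth} if it takes curves to curves.
\end{definition}

Curve-smooth maps are continuous. A subset of $X$ inherits the curves that lie in it. A diffeological space is a wire space whose curves are its one-dimensional plots, and the resulting topology is its D-topology \cite[Theorem 3.7]{CSW}. The unqualified word ``smooth'' always refers to the full diffeology.

\begin{definition}[Submersions and local isomorphisms]
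A curve-smooth map $f:X\to Y$ is a \emph{wire submersion} if, for each $x\in X$ and each curve $d$ with $d(0)=f(x)$, there is a curve $c$ with $c(0)=x$ and $f\circ c=d$ near $0$. It is a \emph{local isomorphism} if each point has an open neighbourhood that $f$ maps isomorphically onto an open subset of $Y$.
\end{definition}

\subsection{Quasifolds}

We use the conventions of \cite{KM} for Lie groupoids and bibundles. A bibundle $P:G\to H$ has anchors $a:P\to G_0$ and $a':P\to H_0$, and $a$ is a principal $H$-bundle. It induces a smooth map $|P|:|G|\to|H|$ of orbit spaces. Every morphism of bibundles is an isomorphism. We call $P$ \emph{submersive} if $a'$ is a submersion. All quotient maps are denoted by $\pi$.

A \emph{quasifold groupoid} $H$ of dimension $m$ is a Lie groupoid with Hausdorff arrow space whose base is covered by \emph{charts}. A chart is an open set $V\subseteq H_0$, identified with an open subset of $\R^m$ in such a way that $H|_V\cong(\Gamma\ltimes\R^m)|_V$, for a countable group $\Gamma$ acting affinely. The open set $\pi(V)\subseteq|H|$ is then diffeomorphic to an open subset of $\R^m/\Gamma$ \cite[Section 3.2]{KM}. Each arrow $h$ defines the germ $\bar h$ of a diffeomorphism taking $s(h)$ to $t(h)$. We say $H$ is \emph{effective} if $\bar h$ determines $h$. In this case each $\Gamma$ is a subgroup of $\Aff(\R^m)$, and a point of $|H|$ is \emph{regular} if its isotropy groups are trivial, and \emph{singular} otherwise.

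\begin{definition}[Wire quasifolds]
A \emph{wire $n$-quasifold} is a second-countable wire space in which every point has an open neighbourhood isomorphic to an open subset of $\R^n/\Gamma$, for some countable subgroup $\Gamma\subseteq\Aff(\R^n)$.
\end{definition}

The same definition, with diffeological spaces in place of wire spaces, gives \emph{diffeological quasifolds}. We will use the following result.

\begin{theorem}[\cite{KM}]
\label{thm:KM}
The diffeological quasifolds are, up to diffeomorphism, the orbit spaces of effective quasifold groupoids. For effective quasifold groupoids $G$ and $H$, the local diffeomorphisms $|G|\to|H|$ are exactly the maps induced by locally invertible bibundles, and the diffeomorphisms are exactly the maps induced by invertible bibundles.
\end{theorem}

A \emph{lift} of a map $u$ into $\R^m/\Gamma$ is a map $F$ into $\R^m$ with $\pi F=u$. The \emph{rank} of a smooth curve in $\R^m$ at a given time is the dimension of the span of all its derivatives of positive order at that time.

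\begin{definition}[Nondegenerate maps]
A curve-smooth map $f:X\to|H|$ is \emph{nondegenerate} at $x$ if there is a curve $c$ with $c(0)=x$ such that, in some chart of $H$, the curve $f\circ c$ has a smooth local lift of rank $m$ at $0$.
\end{definition}

A wire submersion is nondegenerate at every point, since we can lift a translate of the curve $(t,t^2,\dots,t^m)$ along it.

\subsection{Uniqueness of lifts}

Fix a countable subgroup $\Gamma\subseteq\Aff(\R^m)$.

\begin{definition}
Let $L\subseteq\R^m$ be an affine subspace and let $W\subseteq\R^n$ be open. A $C^q$ map $F:W\to\R^m$ \emph{spans $L$ to order $q$} if $F(W)\subseteq L$ and, at each point of $W$, the partial derivatives of $F$ of orders $1,\dots,q$ span the tangent space of $L$. It \emph{spans} $L$ if it does so to some order.
\end{definition}

This property is unchanged by diffeomorphisms of the domain.

\begin{lemma}
\label{lem:rigid}
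Let $W\subseteq\R^n$ be open and connected, and let $F,F':W\to\R^m$ be continuous maps with $\pi F=\pi F'$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ and $F'$ are $C^{q+1}$, and $F$ spans $L$ to order $q$, then $F'=\gamma F$ for some $\gamma\in\Gamma$, and $\gamma|_L$ is unique.
\item If all values of $F$ have trivial stabilizer, then $F'=\gamma F$ for a unique $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The countably many closed sets $\Delta_\gamma:=\{F'=\gamma F\}$ cover $W$.

(a) By Baire's theorem, the union of their interiors is dense. Choose affine coordinates $L\cong\R^k$. Let $D(z)$ be the matrix with columns $(1,F(z))$ and $(0,\partial^\alpha F(z))$, for $1\le|\alpha|\le q$, written in these coordinates. It has $k+1$ rows and rank $k+1$. Let $D'(z)$ be the corresponding matrix for $F'$, with $m+1$ rows. The matrix
\[
T:=D'D^{\top}(DD^{\top})^{-1}
\]
is a $C^1$ function of $z$. On the interior of $\Delta_\gamma$, it is the matrix of the affine map $\gamma|_L$. So $dT$ vanishes on a dense set, and $T$ is constant. Thus all $\gamma$ for which $\Delta_\gamma$ has interior points agree on $L$. For any such $\gamma$, we have $F'=\gamma F$ on a dense set, and hence on $W$. Uniqueness holds because $L$ is the affine hull of $F(W)$.

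(b) Here the sets $\Delta_\gamma$ are disjoint. By Sierpi\'nski's theorem \cite[Theorem 6.1.27]{E}, a compact interval is not a disjoint union of countably many closed sets of which at least two are nonempty. So each segment in $W$ lies in a single $\Delta_\gamma$, and therefore so does $W$.
\end{proof}

\section{From Curves to Smooth Lifts}
\label{sec:lifts}

In this section, $\Gamma\subseteq\Aff(\R^m)$ is a countable subgroup and
\[
p:\R^n\to\R^m/\Gamma
\]
is a curve-smooth map. We give two conditions under which $p$ has a smooth lift near a point. We may assume $n\ge1$. Fix a nondecreasing smooth function $\rho:\R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. For a smooth curve $\eta$, let $\|\eta\|_N$ be the supremum of the norms of its derivatives of orders $0,\dots,N$.

\subsection{Curves of maximal rank}

Let $k$ be the largest rank that is attained by a smooth local lift of $p\circ e$, as $e$ ranges over all smooth curves in $\R^n$.

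\begin{proposition}
\label{prop:rank}
Let $c$ be a smooth curve with $c(0)=x$, and suppose that $p\circ c$ has a smooth local lift $d$ of rank $k$ at $0$. Then, near $x$, the map $p$ has a smooth lift that spans a $k$-dimensional affine subspace.
\end{proposition}

We will show that all curves near $c$ have unique lifts, with uniformly bounded derivatives, and that these lifts depend continuously on the curve. They then fit together into a lift of $p$.

Choose $1\le q_1<\dots<q_k$ such that $d^{(q_1)}(0),\dots,d^{(q_k)}(0)$ are independent. Put $q:=q_k$, or $q:=1$ if $k=0$. For a smooth curve $u$ in $\R^m$, form the $(m+1)\times(k+1)$ matrix
\[
Z[u]:=\begin{pmatrix}1&0&\cdots&0\\ u&u^{(q_1)}&\cdots&u^{(q_k)}\end{pmatrix}.
\]
Say that a smooth curve $e$ in $\R^n$ is \emph{framed} at $t$ if $p\circ e$ has a smooth lift $u$ near $t$ for which $Z[u](t)$ has rank $k+1$. This is an open condition on $t$. By the maximality of $k$, near such a time all derivatives of $u$ lie in the span of $u^{(q_1)},\dots,u^{(q_k)}$. So there is a unique smooth square matrix $A$ with
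\begin{equation}
\label{eq:ode}
Z[u]'=Z[u]\,A.
\end{equation}
This equation shows that the column space of $Z[u]$ is locally constant. Hence $u$ locally spans a $k$-dimensional affine subspace to order $q$. By Lemma \ref{lem:rigid}, every other smooth lift is locally of the form $\gamma u$. This has two consequences. First, $A(t)$ depends only on the germ of $e$ at $t$. Second, if $e$ is framed throughout an interval, then any local lift of $p\circ e$ extends uniquely to a smooth lift on that interval.

After rescaling time, we may assume that $c$ is defined and framed on $(-1,1)$, with lift $d$ spanning the subspace $L$. For $0<\delta<1/2$ and $N\ge1$, set
\[
\cl B(\delta,N):=\{\eta\in C^\infty(\R,\R^n)\mid \eta=0\text{ on }(-\infty,-\delta],\ \|\eta\|_N\le1\}.
\]
For $\eta$ in this set, let $(-1,b_\eta)$ be the largest interval of this form on which $c+\eta$ is framed, so that $b_\eta\ge-\delta$. Let $d_\eta$ be the smooth lift of $p\circ(c+\eta)$ on $(-1,b_\eta)$ that agrees with $d$ on $(-1,-\delta)$. It spans $L$ to order $q$. Write $Z_\eta:=Z[d_\eta]$, and let $A_\eta$ be the matrix in \eqref{eq:ode}.

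\begin{lemma}
\label{lem:bounds}
For each $j\ge1$ there are $\delta$, $N$ and $M$ such that
\[
|d_\eta^{(i)}(\tau)|\le M
\]
whenever $1\le i\le j$, $\eta\in\cl B(\delta,N)$, $|\tau|\le\delta$ and $\tau<b_\eta$.
\end{lemma}

\begin{proof}
Suppose not, and put $\delta_\nu:=2^{-\nu^2}$. For each $\nu\ge2$, there are $\eta_\nu\in\cl B(\delta_\nu,\nu)$, a time $\tau_\nu<b_{\eta_\nu}$ with $|\tau_\nu|\le\delta_\nu$, and $1\le i_\nu\le j$, such that
\begin{equation}
\label{eq:large}
|d_{\eta_\nu}^{(i_\nu)}(\tau_\nu)|>\nu\,\delta_{2\nu}^{-j}.
\end{equation}
We build one smooth curve that, for each $\nu$, runs out along $c+\eta_\nu$ as far as $\tau_\nu$ and then comes back. It must never stop to infinite order on the way, because a lift could branch there.

We first construct the time change. For $l\ge4$ put $s_l:=2^{-l}$, and set
\[
v_{2\nu}:=\tau_\nu,\qquad v_{2\nu+1}:=-2\delta_\nu,\qquad P_l(s):=v_l-(-1)^l\delta_l(s-s_l)^2.
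\]
On $[s_{l+1},s_l]$ define
\[
\psi:=(1-\rho_l)P_{l+1}+\rho_lP_l,\qquad\text{where }\rho_l(s):=\rho(2^{l+1}s-1).
\]
Then $\psi=P_l$ near $s_l$, so $\psi$ is smooth for $s>0$. If $l$ is even, then $v_l-v_{l+1}\ge\delta_{l/2}$. It follows that on $(s_{l+1},s_l)$ we have $P_l>P_{l+1}$, and both parabolas have positive derivative, so $\psi'>0$. If $l$ is odd, then $v_{l+1}-v_l\ge\delta_{(l-1)/2}$, and in the same way $\psi'<0$. Thus the critical points of $\psi$ are the $s_l$, with local maxima $\tau_\nu$ and local minima $-2\delta_\nu$. On $[s_{l+1},s_l]$ we have
\[
|\psi^{(i)}|\le C_i\,2^{li}\,\delta_{\lfloor l/2\rfloor},
\]
so all derivatives of $\psi$ tend to $0$ as $s\to0$.

For $\nu\ge3$ and $s\in I_\nu:=[s_{2\nu+1},s_{2\nu-1}]$, set
\[
e(s):=(c+\eta_\nu)(\psi(s)),\qquad D(s):=d_{\eta_\nu}(\psi(s)).
\]
The second formula makes sense because $\psi\le\tau_\nu$ on $I_\nu$. Near the endpoints of $I_\nu$ we have $\psi<-\delta_\nu$, so there $e=c\circ\psi$ and $D=d\circ\psi$. Hence $e$ and $D$ are smooth for $s>0$, and $D$ lifts $p\circ e$. On $I_\nu$ we have $|\eta_\nu\circ\psi|\le2\delta_\nu$. Since $\|\eta_\nu\|_\nu\le1$, the chain rule shows that each derivative of $\eta_\nu\circ\psi$ on $I_\nu$ also tends to $0$ as $\nu\to\infty$. Therefore $e$ extends to a smooth curve, with $e(s)=x$ for $s\le0$.

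For any smooth curve $u$, Taylor expansion gives
\begin{equation}
\label{eq:vertex}
(u\circ P_l)^{(2i)}(s_l)=\pm\frac{(2i)!}{i!}\,\delta_l^{\,i}\,u^{(i)}(v_l).
\end{equation}
Away from the $s_l$, the function $\psi$ is a local diffeomorphism. So $D$ spans $L$ to order $2q$. Because $p$ is curve-smooth, $p\circ e$ has a smooth lift near $s=0$. By Lemma \ref{lem:rigid}, on some interval $(0,\varepsilon)$ this lift equals $\gamma D$, for a single $\gamma\in\Gamma$. Hence each derivative of $D$ stays bounded as $s\to0$. But \eqref{eq:large} and \eqref{eq:vertex} give $|D^{(2i_\nu)}(s_{2\nu})|>\nu$, with $2i_\nu\le2j$. This is a contradiction.
\end{proof}

The conclusion of Lemma \ref{lem:bounds} persists when we decrease $\delta$.

\begin{lemma}
\label{lem:persist}
Let $j\ge q+2$. In Lemma \ref{lem:bounds} we can choose $\delta$ so that, for some constant $\Lambda$ and all $\eta\in\cl B(\delta,N)$, we have $b_\eta>\delta$, and $A_\eta$ is $\Lambda$-Lipschitz on $[-\delta,\delta]$.
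\end{lemma}

\begin{proof}
Let $\delta_*$, $N$ and $M$ be as in Lemma \ref{lem:bounds}. That lemma bounds $Z_\eta'$ and $Z_\eta''$ by a constant $C$. Let $\cl K$ be a closed ball about $Z_0(0)$ that consists of matrices of rank $k+1$. Take $\delta\le\delta_*/2$ and $\eta\in\cl B(\delta,N)$. Since $Z_\eta(-2\delta)=Z_0(-2\delta)$, we get
\[
|Z_\eta(t)-Z_0(0)|\le5C\delta\qquad\text{for }t\in[-2\delta,\delta]\text{ with }t<b_\eta.
\]
Fix $\delta$ so small that these matrices $Z_\eta(t)$ lie in $\cl K$.

Suppose $b_\eta\le\delta$, and take a smooth lift $u$ of $p\circ(c+\eta)$ near $b_\eta$. By Lemma \ref{lem:rigid}, to the left of $b_\eta$ we have $u=\gamma d_\eta$ for some $\gamma$. So $Z[\gamma^{-1}u](b_\eta)\in\cl K$, and $c+\eta$ is framed at and near $b_\eta$. This contradicts the definition of $b_\eta$.

Finally, $A_\eta=(Z_\eta^\top Z_\eta)^{-1}Z_\eta^\top Z_\eta'$. Its derivative is bounded in terms of $\cl K$ and $C$.
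\end{proof}

Fix $j\ge q+2$, and take $\delta,N,M,\Lambda$ as in Lemma \ref{lem:persist}. Let $\cl B'$ be the set of $\eta\in\cl B(\delta,N)$ with $\|\eta\|_N\le1/2$, topologized by this norm.

\begin{lemma}
\label{lem:cont}
The map $\cl B'\times[-\delta,\delta]\to\R^m$, $(\eta,t)\mapsto d_\eta(t)$, is continuous.
\end{lemma}

\begin{proof}
Let $0<h\le\delta$ and $\eta_0,\eta_1\in\cl B'$. For $t_0\in[-\delta,\delta-h]$, consider
\[
\eta(t):=\eta_0(t)+\rho\Big(\frac{t-t_0}{h}\Big)\big(\eta_1(t)-\eta_0(t)\big).
\]
There is a constant $C_N$ such that $\eta\in\cl B(\delta,N)$ whenever $\|\eta_1-\eta_0\|_N\le h^N/C_N$. Assume this inequality. The curve $\eta$ agrees with $\eta_0$ near $t_0$ and with $\eta_1$ near $t_0+h$. Since $A_\eta(t)$ depends only on the germ of $\eta$ at $t$,
\[
|A_{\eta_1}(t_0+h)-A_{\eta_0}(t_0)|=|A_\eta(t_0+h)-A_\eta(t_0)|\le\Lambda h.
\]
Using the Lipschitz bound for $A_{\eta_0}$ and $A_{\eta_1}$, we get $|A_{\eta_1}-A_{\eta_0}|\le4\Lambda h$ on all of $[-\delta,\delta]$. Thus $\eta\mapsto A_\eta$ is continuous for the supremum norm. The matrix $Z_\eta$ solves the linear equation $Z_\eta'=Z_\eta A_\eta$, with initial value $Z_\eta(-\delta)=Z_0(-\delta)$. The lemma follows from the continuous dependence of solutions on coefficients.
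\end{proof}

\begin{lemma}
\label{lem:finite}
For each $r\ge q$, the map $p$ has a $C^r$ lift $F$, on a connected open neighbourhood $W$ of $x$, that spans $L$ to order $q$. Moreover, for each $x'\in W$ there is a curve $e$ with $e(0)=x'$ that is framed at $0$.
\end{lemma}

\begin{proof}
Apply the preceding lemmas with an even $j>r+n+2$. Put $\chi(t):=\rho(2+2t/\delta)$, which is $0$ for $t\le-\delta$ and $1$ for $t\ge-\delta/2$. For small $w\in\R^n$, the curve $c+w\chi$ is framed at $0$, where it passes through $x+w$. Define
\[
F(x+w):=d_{w\chi}(0).
\]
This is a lift of $p$ with values in $L$, and it is continuous by Lemma \ref{lem:cont}.

We claim that, for all sufficiently small $\eta\in\cl B'$ and $t$,
\begin{equation}
\label{eq:Fd}
F\big(c(t)+\eta(t)\big)=d_\eta(t).
\end{equation}
Put $z:=c(t)+\eta(t)$. For $\lambda\in[0,1]$, set $t_\lambda:=(1-\lambda)t$ and
\[
\eta_\lambda:=(1-\lambda)\eta+w_\lambda\chi,\qquad\text{where }w_\lambda:=z-c(t_\lambda)-(1-\lambda)\eta(t_\lambda).
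\]
If $\eta$ and $t$ are small, then $(\eta_\lambda,t_\lambda)$ is a path in $\cl B'\times[-\delta/2,\delta/2]$ from $(\eta,t)$ to $((z-x)\chi,0)$, and $(c+\eta_\lambda)(t_\lambda)=z$ for all $\lambda$. So $\lambda\mapsto d_{\eta_\lambda}(t_\lambda)$ is a continuous path in the countable orbit $p(z)$. It is therefore constant, which proves \eqref{eq:Fd}.

Choose small $\eta_1,\dots,\eta_n\in\cl B'$ with $\eta_i(0)=0$, such that the vectors $\xi_i:=c'(0)+\eta_i'(0)$ form a basis of $\R^n$. For $w$ in a hyperplane complementary to $\xi_i$, set
\[
\Phi_i(t,w):=c(t)+\eta_i(t)+w.
\]
Near $(0,0)$ this is a diffeomorphism onto a neighbourhood of $x$. Let $X_i$ be the image of $\partial/\partial t$ under $\Phi_i$. By \eqref{eq:Fd}, we have $F(\Phi_i(t,w))=d_{\eta_i+w\chi}(t)$, and by Lemma \ref{lem:bounds} the $j$-th derivative of this in $t$ is bounded by $M$. Hence the distribution $X_i^jF$ is a bounded function near $x$.

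Since $j$ is even and the $X_i(x)=\xi_i$ form a basis, the operator $\sum_iX_i^j$ is elliptic of order $j$ near $x$. If an elliptic operator of order $j$ with smooth coefficients takes a distribution into $L^2_{\mathrm{loc}}$, then that distribution lies in the Sobolev space $H^j_{\mathrm{loc}}$ \cite[Chapter 6]{F}. By Sobolev's embedding theorem, $F$ is $C^r$ near $x$. Finally, $F\circ c=d$ near $0$ by \eqref{eq:Fd}. So the derivatives of $F$ of orders $1,\dots,q$ span the tangent space of $L$ at $x$, and hence near $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Take $F:W\to\R^m$ from Lemma \ref{lem:finite}, with $r=q+1$. Every $x'\in W$ again satisfies the hypothesis of the proposition. So, by the same lemma, for any $r\ge q+1$ there is a $C^r$ lift $F'$ of $p$ near $x'$. By Lemma \ref{lem:rigid}, $F'=\gamma F$ near $x'$ for some $\gamma$. Thus $F$ is $C^r$ near every point of $W$, for every $r$.
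\end{proof}

\subsection{Free orbits}

Our second condition involves no ranks.

\begin{proposition}
\label{prop:free}
Suppose that $\Gamma$ acts freely on every orbit in the image of $p$. Then $p$ has a smooth lift near each point.
\end{proposition}

\begin{proof}
We work near $0\in\R^n$, and fix $y\in p(0)$. By Lemma \ref{lem:rigid}(b), for each smooth curve $e$ on an interval, $p\circ e$ has a unique smooth lift on that interval with any prescribed initial point. By a \emph{loop} we mean a smooth map $\ell:[0,1]\to\R^n$ that vanishes near $0$ and $1$. The lift of $p\circ\ell$ that starts at $y$ ends at $\gamma_\ell y$, for a unique $\gamma_\ell\in\Gamma$. The lift that starts at $\gamma y$ then ends at $\gamma\gamma_\ell y$.

We claim that there are $N$ and $\varepsilon>0$ such that $\gamma_\ell=1$ whenever $\|\ell\|_N\le\varepsilon$. If not, choose loops $\ell_\nu$ with $\|\ell_\nu\|_\nu\le2^{-\nu^2}$ and $\gamma_\nu:=\gamma_{\ell_\nu}\ne1$. Consider any curve that vanishes outside $[0,1]$ and that, on each interval $J_\nu:=[1-2^{1-\nu},1-2^{-\nu}]$, either rests at $0$, or traverses $\ell_\nu$, or traverses $\ell_\nu$ and then its reverse, with affine changes of parameter. For $\nu\ge i$, its $i$-th derivative on $J_\nu$ is at most $2^{(\nu+1)i-\nu^2}$. So every such curve is smooth.

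First take the third option for all $\nu$. The lift that starts at $y$ visits $\gamma_\nu y$ and returns to $y$ during $J_\nu$. Its continuity at time $1$ gives $\gamma_\nu y\to y$. By freeness, $\gamma_\nu y\ne y$.

Next choose $\nu_1<\nu_2<\cdots$ inductively. For a finite set $S$ of indices, let $\gamma_S$ be the product of the $\gamma_{\nu_i}$, for $i\in S$, in increasing order. Let $r_l>0$ and $R_l$ be the minimum and the maximum of
\[
|\gamma_S\gamma_{\nu_l}y-\gamma_Sy|,\qquad S\subseteq\{1,\dots,l-1\}.
\]
Because $\gamma_\nu y\to y$, we can arrange that $R_{l+1}\le r_l/4$ for all $l$. Then $\sum_{i>l}R_i\le r_l/3$. For an arbitrary set $S$ of positive integers, consider the curve that traverses $\ell_{\nu_i}$ for $i\in S$ and otherwise rests. At time $1$, its lift from $y$ is at the point
\[
y_S:=\lim_{l\to\infty}\gamma_{S\cap\{1,\dots,l\}}\,y,
\]
and this point lies in the orbit $p(0)$. If $S$ and $S'$ first differ at $l$, then $|y_S-y_{S'}|\ge r_l/3$. So the orbit $p(0)$ is uncountable. This contradiction proves the claim.

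For $w\in\R^n$, let $F(w)$ be the endpoint of the lift from $y$ along the path $\lambda\mapsto\rho(\lambda)w$, $\lambda\in[0,1]$. Then $\pi F=p$. Let $e$ be a smooth curve with $e(t_0)=w$. Form a loop by traversing, each in time $1/3$, the paths
\[
\rho(\lambda)w,\qquad e\big(t_0+\rho(\lambda)(t-t_0)\big),\qquad(1-\rho(\lambda))\,e(t).
\]
There is a ball about $0$, independent of $e$, such that for $w$ in this ball and $t$ close enough to $t_0$, this loop has norm $\|\cdot\|_N$ at most $\varepsilon$. Its lift from $y$ is then closed. This says that, near $t_0$, the curve $F\circ e$ is the smooth lift of $p\circ e$ through $F(w)$. So on this ball $F$ takes smooth curves to smooth curves, and it is smooth by Boman's theorem \cite{B}.
\end{proof}

\section{Lifting Curve-Smooth Maps to Bibundles}
\label{sec:bibundles}

In this section, $G$ and $H$ are quasifold groupoids, $H$ is effective, and $f:|G|\to|H|$ is curve-smooth. A \emph{local lift} of $f$ is a smooth map $F$ from an open subset of $G_0$ to $H_0$ with $\pi F=f\pi$.

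\begin{definition}
A local lift $F:W\to V$ into a chart, with group $\Gamma$, is \emph{rigid} if, for each connected open $W'\subseteq W$, every smooth map $F':W'\to\R^m$ with $\pi F'=\pi F$ equals $\gamma F$ for exactly one $\gamma\in\Gamma$.
\end{definition}

By Lemma \ref{lem:rigid}, a local lift on a coordinate domain is rigid if it spans $\R^m$, or spans a subspace that contains a point with trivial stabilizer, or takes only values with trivial stabilizer. The next construction adapts the bibundle of germs from \cite[Section 5]{KM}.

\begin{lemma}
\label{lem:bibundle}
Suppose that $G_0$ is covered by domains of rigid local lifts. Then there is a bibundle $P:G\to H$ with $|P|=f$. Any bibundle $Q$ with $|Q|=f$ admits a unique isomorphism to $P$. The bibundle $P$ is submersive if and only if all local lifts of $f$ are submersions.
\end{lemma}

\begin{proof}
Let $P$ be the space of germs of local lifts of $f$, with the sheaf topology. Give it the smooth structure for which $a(\germ_xF):=x$ is a local diffeomorphism, and set $a'(\germ_xF):=F(x)$. For arrows $g\in G$ with $s(g)=x$ and $h\in H$ with $t(h)=F(x)$, define
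\[
g\cdot\germ_xF:=\germ_{t(g)}(F\circ\bar g^{-1}),\qquad\germ_xF\cdot h:=\germ_x(\bar h^{-1}\circ F).
\]
These are smooth commuting actions, $a$ is $H$-invariant, and $a'$ is $G$-invariant.

For a rigid local lift $F:W\to V$, consider the $H$-equivariant local diffeomorphism
\[
\{(x,h)\in W\times H\mid F(x)=t(h)\}\to a^{-1}(W),\qquad(x,h)\mapsto\germ_xF\cdot h.
\]
It is surjective. Indeed, if $F'$ is a local lift near $x$, choose an arrow $h$ from $F'(x)$ to $F(x)$. By rigidity, $\bar hF'=\gamma F$ near $x$, and $\gamma$ defines an isotropy arrow at $F(x)$. The map is also injective. Indeed, an isotropy arrow that fixes $\germ_xF$ is given by an element $\gamma$ with $\gamma F=F$ near $x$, and then $\gamma=1$. So $a$ is a principal $H$-bundle, and $P$ is a bibundle with $|P|=f$. In the local coordinates provided by $a$, the anchor $a'$ is given by the local lifts. This proves the last assertion.

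Suppose $|Q|=f$. Since $H$ is \'etale, the anchor $a_Q$ is a local diffeomorphism. Let $\sigma_z$ be its local section through $z\in Q$. Then $z\mapsto\germ_{a_Q(z)}(a_Q'\circ\sigma_z)$ is a smooth map $Q\to P$ that respects both anchors and both actions. It is thus an isomorphism. Conversely, any morphism $Q\to P$ takes $\sigma_z$ to a continuous section of $P$, which locally consists of the germs of one local lift. Since the morphism respects right anchors, this lift is $a_Q'\circ\sigma_z$. So the morphism is unique.
\end{proof}

\begin{theorem}
\label{thm:maps}
The map $f$ is smooth on a dense open subset of $|G|$, which contains all points where $f$ is nondegenerate. In particular, if all orbits of $G$ are dense, then $f$ is smooth. Suppose further that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $f$ is nondegenerate at every point;
\item every value of $f$ is regular;
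\item every orbit of $G$ is dense, and some value of $f$ is regular.
\end{enumerate}
Then $f$ satisfies the hypothesis of Lemma \ref{lem:bibundle}. So $f$ is smooth, and is induced by a bibundle that is unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
The map $f\pi$ is curve-smooth, and hence continuous. So each $x\in G_0$ has arbitrarily small neighbourhoods $U\cong\R^n$ that $f\pi$ maps into $\pi(V)\subseteq\R^m/\Gamma$, for any given chart $V$ whose image contains $f\pi(x)$. The results of Section \ref{sec:lifts} apply to $p:=f\pi|_U$. A smooth lift of $p$ near a point becomes a local lift of $f$ into $V$, after we compose it with an element of $\Gamma$ and shrink its domain.

Let $\Omega\subseteq G_0$ be the set of points near which $f$ has a local lift, into some chart, that spans an affine subspace. It is open. It is $G$-invariant, because we can compose local lifts with the germs $\bar g$. In each $U$ as above, some curve attains the maximal rank $k$, so $\Omega$ meets $U$ by Proposition \ref{prop:rank}. Thus $\pi(\Omega)$ is a dense open set on which $f$ is smooth. If all orbits of $G$ are dense, then each of them meets $\Omega$, and so $\Omega=G_0$.

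Suppose $f$ is nondegenerate at $\pi(x)$. The curve that witnesses this lifts locally to a curve in $G_0$ through $x$. Proposition \ref{prop:rank}, with $k=m$, gives a local lift near $x$ that spans $\R^m$. So $x\in\Omega$, and this lift is rigid. This settles case (i).

In case (ii), Proposition \ref{prop:free} gives local lifts near every point, and their values have trivial stabilizer. In case (iii), each point lies in the domain of a local lift that spans a subspace $L$. This domain meets an orbit on which $f$ takes a regular value, so $L$ contains a point with trivial stabilizer. In both cases the lifts are rigid.
\end{proof}

\begin{lemma}
\label{lem:subm}
If $f$ is a wire submersion, then all its local lifts are submersions. Conversely, a submersive bibundle $G\to H$ induces a wire submersion.
\end{lemma}

\begin{proof}
Let $F$ be a local lift near $x$, and use a chart about $F(x)$. Given $0\ne v\in\R^m$, choose a curve $d$ with $d(0)=F(x)$ and $d'(0)=v$ whose first $m$ derivatives at $0$ are independent. Since $f$ is a wire submersion, there is a smooth curve $c$ in $G_0$ with $c(0)=x$ and $\pi Fc=\pi d$ near $0$. By Lemma \ref{lem:rigid}, $d=\gamma Fc$ near $0$ for some $\gamma\in\Gamma$. So $\R^m$ is the union of the countably many subspaces $\operatorname{im}D(\gamma F)_x$. One of them must be $\R^m$, and hence $DF_x$ is surjective.

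Conversely, composing local sections of the left anchor of a submersive bibundle $P$ with its right anchor gives, near each $x\in G_0$, a local lift $F$ of $|P|$ that is a submersion. A curve through $|P|(\pi(x))$ lifts locally to a curve in $H_0$ through $F(x)$, and then along $F$ to a curve through $x$.
\end{proof}

\section{An Equivalence of Categories}
\label{sec:equiv}

Let $\mbf{QfoldGrpd}^{\mathrm{sub}}_{\mathrm{eff}}$ be the bicategory of effective quasifold groupoids, submersive bibundles, and morphisms of bibundles. Let $\mbf{WireQfold}^{\mathrm{sub}}$ be the category of wire quasifolds and wire submersions, viewed as a bicategory with only identity 2-arrows. The superscript ``loc-iso'' indicates that we keep only locally invertible bibundles, respectively local isomorphisms. Let $\mbf W$ take $G$ to the wire space underlying $|G|$, and take $P$ to $|P|$. By Theorem \ref{thm:KM} and Lemma \ref{lem:subm}, this defines functors in both settings.

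\begin{theorem}
\label{thm:main}
The functors
\begin{align*}
\mbf W&:\mbf{QfoldGrpd}^{\mathrm{sub}}_{\mathrm{eff}}\to\mbf{WireQfold}^{\mathrm{sub}},\\
\mbf W&:\mbf{QfoldGrpd}^{\text{\upshape loc-iso}}_{\mathrm{eff}}\to\mbf{WireQfold}^{\text{\upshape loc-iso}}
\end{align*}
are essentially surjective, surjective on arrows, and injective on arrows up to a unique 2-isomorphism.
\end{theorem}

\begin{proof}
Wire submersions are nondegenerate everywhere, so Theorem \ref{thm:maps}(i) applies to them. Open subsets of diffeological quasifolds are again diffeological quasifolds. By Theorems \ref{thm:KM} and \ref{thm:maps}, it follows that every isomorphism of wire spaces between such open subsets is a diffeomorphism.

\begin{itemize}
\item Surjectivity on arrows. A wire submersion $f:|G|\to|H|$ is induced by the bibundle of Lemma \ref{lem:bibundle}, which is submersive by Lemma \ref{lem:subm}. If $f$ is a local isomorphism, then it is a local diffeomorphism by the observation above. So it is induced by a locally invertible bibundle, by Theorem \ref{thm:KM}.

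\item Injectivity on arrows. If two bibundles induce the same wire submersion, then by Lemma \ref{lem:bibundle} there is a unique isomorphism between them. This includes the case of local isomorphisms.

\item Essential surjectivity. Let $X$ be a wire quasifold, with an open cover $\{X_i\}$ and isomorphisms $\varphi_i$ from $X_i$ onto open subsets of $\R^n/\Gamma_i$. Declare a parametrization $u$ of $X$ to be a plot if, for each $i$, the set $u^{-1}(X_i)$ is open and $\varphi_iu$ is a plot on it. This is a diffeology. Its one-dimensional plots are the curves of $X$, so its D-topology is the topology of $X$. By the observation above, the maps $\varphi_j\varphi_i^{-1}$ are diffeomorphisms, and therefore so are the $\varphi_i$. Thus $X$ is a diffeological quasifold. By Theorem \ref{thm:KM}, it is diffeomorphic to the orbit space of an effective quasifold groupoid.\qedhere
\end{itemize}
\end{proof}

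After we identify isomorphic bibundles, both functors become equivalences of categories. The observation at the start of the proof, together with Theorem \ref{thm:KM}, also gives the following.

\begin{corollary}
Let $G$ and $H$ be effective quasifold groupoids. A bijection $|G|\to|H|$ is induced by a Morita equivalence if and only if it and its inverse take smooth curves to smooth curves.
\end{corollary}

\section{Non-examples}
\label{sec:non}

In this last section, we show that the equivalence does not extend to all curve-smooth maps. A single singular point in the target is enough to prevent it.

\begin{proposition}
\label{prop:counter}
Let $H$ be an effective quasifold groupoid such that $|H|$ has a singular point. Then there is a curve-smooth map $p:\R^2\to|H|$ that is not smooth on any neighbourhood of the origin.
\end{proposition}

\begin{proof}
Choose a chart $V\subseteq\R^m$ in which the singular point is $\pi(0)$, and an element $\gamma\ne1$ of $\Gamma$ that fixes $0$. Thus $\gamma$ is linear. Write $\gamma=e^B$ for a complex matrix $B$, and put
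\[
u(\theta):=\operatorname{Re}\big(e^{\theta B}g(\theta)\big),
\]
where $g$ is a $\mathbb C^m$-valued trigonometric polynomial of period $1$. Then $u$ is real-analytic, and $u(\theta+1)=\gamma u(\theta)$. By trigonometric interpolation, we can choose $g$ so that $u$ passes through $m+1$ affinely independent points. By analyticity, $u$ then has rank $m$ everywhere. By compactness of $[0,1]$ and equivariance, $u$ spans $\R^m$ to some fixed order.

Let $\beta$ be a smooth function that vanishes outside $(1,2)$, with $\beta(3/2)=1$. Put $z_\nu:=(2^{-\nu},0)$ and $\varepsilon_\nu:=\exp(-4^\nu)$. The points
\[
z_\nu+2^{-\nu-3}r\,(\cos2\pi\theta,\sin2\pi\theta),\qquad1<r<2,
\]
form disjoint open annuli $U_\nu$ that converge to the origin. For $\nu\ge\nu_0$, define $p$ on $U_\nu$ to be the orbit of $\varepsilon_\nu\beta(r)u(\theta)$. This does not depend on the choice of $\theta$. Elsewhere, let $p$ be the orbit of $0$. If $\nu_0$ is large, then $p$ takes values in $\pi(V)$.

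We check that $p$ is curve-smooth. Let $e$ be a smooth curve on a compact interval, and let $O:=e^{-1}(\bigcup_{\nu\ge\nu_0}U_\nu)$. On each component of $O$, the curve lies in one $U_\nu$. There, choose smooth coordinates $r(t)$ and $\theta(t)$, with $\theta\in[0,1)$ at some time, and set
\[
D(t):=\varepsilon_\nu\,\beta(r(t))\,u(\theta(t)).
\]
Set $D:=0$ outside $O$. Then $D$ lifts $p\circ e$. The $i$-th derivatives of $r$ and $\theta$ are $O(2^{\nu i})$ for $i\ge1$. In particular $|\theta|=O(2^\nu)$. The derivatives of $u$ grow at most exponentially in $|\theta|$. So on $O$,
\[
|D^{(i)}(t)|\le C_i\,\varepsilon_\nu\,2^{\nu i}\,C^{2^\nu}\max_{l\le i}|\beta^{(l)}(r(t))|,
\]
with constants independent of $\nu$ and of the component. The right side tends to $0$ as $\nu\to\infty$, uniformly in $r$. For fixed $\nu$, it tends to $0$ as $r$ tends to $1$ or $2$. Hence each $D^{(i)}$ extends continuously by zero to the complement of $O$. By the mean value theorem, $D$ is smooth.

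Suppose $p$ has a smooth lift near the origin. Restrict it to the circle $r=3/2$ in $U_\nu$, for large $\nu$. We get a smooth function of $\theta\in\R$, of period $1$, with the same projection as $\varepsilon_\nu u$. By Lemma \ref{lem:rigid}, it equals $\gamma'(\varepsilon_\nu u)$ for some $\gamma'\in\Gamma$. So $u$ has period $1$, that is, $\gamma u=u$. Since $u$ spans $\R^m$, we get $\gamma=1$, a contradiction.
\end{proof}

Bibundles induce smooth maps. So, together with Theorem \ref{thm:maps}(ii), this gives:

\begin{corollary}
\label{cor:iff}
For an effective quasifold groupoid $H$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $|H|$ has no singular points;
\item every curve-smooth map from a diffeological quasifold to $|H|$ is smooth;
\item for every quasifold groupoid $G$, the assignment $P\mapsto|P|$ is a bijection from isomorphism classes of bibundles $G\to H$ to curve-smooth maps $|G|\to|H|$.
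\end{enumerate}
\end{corollary}

Two further examples concern the other hypotheses of Theorem \ref{thm:maps}.

\begin{example}
In the definition of nondegeneracy, we cannot replace rank $m$ by rank $m-1$. Take $p:\R^2\to\R/\{\pm1\}$ from Proposition \ref{prop:counter}, and form
\[
\mathrm{id}\times p:\R^{m-1}\times\R^2\to\R^{m-1}\times(\R/\{\pm1\}).
\]
This map is curve-smooth, and through every point there is a curve whose image has a lift of rank $m-1$. It is not smooth near the origin.
\end{example}

\begin{example}
In case (iii), we cannot drop the regular value. Let $\alpha$ be irrational, and let $\Gamma\subseteq\Aff(\R^3)$ be generated by
\[
\gamma_1(x,y,z):=(x+1,y,-z),\qquad\gamma_2(x,y,z):=(x+\alpha,z,y).
\]
Their commutator is the central involution $\kappa(x,y,z)=(x,-y,-z)$. The inclusion of the $x$-axis induces a smooth map $f:\R/(\Z+\alpha\Z)\to\R^3/\Gamma$.

Suppose that a bibundle between the action groupoids induces $f$. Every principal $\Gamma$-bundle over $\R$ is trivial. So we get a homomorphism $\phi:\Z+\alpha\Z\to\Gamma$ and a $\phi$-equivariant local lift $F:\R\to\R^3$ defined on the whole line. By Lemma \ref{lem:rigid}, $F(x)=(x+x_0,0,0)$ for some $x_0$. Since $\alpha$ is irrational, equivariance forces $\phi(1)\in\{\gamma_1,\gamma_1\kappa\}$ and $\phi(\alpha)\in\{\gamma_2,\gamma_2\kappa\}$. These elements do not commute, so there is no such bibundle.
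\end{example}

The proof of Proposition \ref{prop:rank} uses the affine structure, through equation \eqref{eq:ode} and Lemma \ref{lem:rigid}. We do not know whether smooth curves determine every lift-complete groupoid.

\begin{thebibliography}{LMM}

\bibitem[B]{B} J. Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem[CSW]{CSW} J. D. Christensen, G. Sinnamon, and E. Wu, \emph{The D-topology for diffeological spaces}, Pacific J. Math. \textbf{272} (2014), 87--110.

\bibitem[DI]{DI} P. Donato and P. Iglesias, \emph{Exemples de groupes diff\'eologiques: flots irrationnels sur le tore}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 127--130.

\bibitem[E]{E} R. Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem[F]{F} G. B. Folland, \emph{Introduction to partial differential equations}, 2nd ed., Princeton University Press, 1995.

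\bibitem[IZ]{IZ} P. Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

\bibitem[IZP]{IZP} P. Iglesias-Zemmour and E. Prato, \emph{Quasifolds, diffeology and noncommutative geometry}, J. Noncommut. Geom. \textbf{15} (2021), 735--759.

\bibitem[KM]{KM} Y. Karshon and D. Miyamoto, \emph{Quasifold groupoids and diffeological quasifolds}, arXiv:2206.14776.

\bibitem[KrM]{KrM} A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

\bibitem[LMM]{LMM} R. de la Llave, J. M. Marco, and R. Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem[M]{M} D. Miyamoto, \emph{Lie groupoids determined by their orbit spaces}, arXiv:2310.11968.

\bibitem[P]{P} E. Prato, \emph{Simple non-rational convex polytopes via symplectic geometry}, Topology \textbf{40} (2001), 961--975.

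\bibitem[W]{W} J. Watts, \emph{The differential structure of an orbifold}, Rocky Mountain J. Math. \textbf{47} (2017), 289--327.

\end{thebibliography}

\end{document}
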